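\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cu}{{\cal U}}
\newcommand{\cv}{{\cal V}}
\newcommand{\cl}{{\cal L}}
\newcommand{\um}{{\bar u}}
\newcommand{\Ord}[1]{{\cal O}\left(#1\right)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\sf Limits to separation in programmed symmetric field-flow
fractionation channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to within 6\% how well a symmetric field-flow
fractionation (FFF) channel can separate two species of similar
diffusivity when both of its flows may vary arbitrarily in time.  If
the shear rate never exceeds~$\gamma$, then the resolution after a
time~$T$ is at most $0.4449\sqrt{\gamma T}$, whatever the cross-flow.
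The constant comes from the first zero of the derivative of the Airy
function, and the bound needs no long-time or long-wave approximation.
A similar bound on the Fisher information covers peaks of any shape.  We
then construct a reciprocating programme which, at large Peclet number,
attains $0.4204\sqrt{\gamma T}$ with no net drift of the sample.  With
such programmes the resolution grows in proportion to the length of the
channel, whereas the best steady operation gives only the square root of
the length.  No programme improves on this linear law.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sintro}

Consider a symmetric field-flow fractionation (FFF) channel, of
height~$b$, whose channel flow and cross-flow may both be changed at
will during a run.  We call such a schedule a \emph{programme}.  The
cross-flow presses molecules of diffusivity~$\kappa$ into a layer at one
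plate, and shear converts the thickness of that layer into a displacement
along the channel.  Let $m$ and~$s$ be the mean and standard deviation
of the along-channel position at the end of a run of duration~$T$.  Two
species whose diffusivities differ by a small~$\Delta\kappa$ finish
$R\,\Delta\kappa/\kappa$ standard deviations apart, where
\begin{equation}
  R=\frac{|S|}{s}\,,\qquad S=\kappa\frac{\partial m}{\partial\kappa}\,.
  \label{Eres}
\end{equation}
We call $R$ the resolution.  Let $\gamma$ be the largest shear rate
available, which is $6\um/b$ for Poiseuille flow of mean speed~$\um$,
and set $\ell=\sqrt{\kappa/\gamma}$.

Suslov \& Roberts~\cite{Suslov99} maximised the resolution over
\emph{steady} cross-flows~$v_0$ in a channel of length~$L$.  For large
Peclet number $\cu=\um b/\kappa$ their optimum is, in the present
notation,
\begin{equation}
  v_0\approx6^{1/4}\sqrt{\kappa\gamma}\,,\qquad
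  R\approx\sqrt{0.2396\,\frac{L}{\ell}}
  \;\propto\;\cu^{1/4}\Big(\frac Lb\Big)^{1/2}.
  \label{Esr}
\end{equation}
(Their measure $\Delta T/\delta$ is $\sqrt2\,R\,\Delta\kappa/\kappa$.)
Here we optimise over all programmes.  From exact formulae for $S$
and~$s$ (Section~\ref{Sexact}) we prove that every programme, at every
Peclet number and for every duration, obeys (Section~\ref{Slimit})
\begin{equation}
  R\le\Big(\frac a3\Big)^{3/4}\sqrt{\gamma T}
  \approx0.4449\sqrt{\gamma T}\,,\qquad
  R\le\frac{a^{3/4}}{4}\,\frac s\ell\approx0.2535\,\frac s\ell\,,
  \label{Emain}
\end{equation}
where $-a=-1.01879\ldots$ is the first zero of~$\Ai'$.  We also show
that these bounds describe the true limit of the apparatus, by
\begin{itemize}
\item proving that the Fisher information about $\log\kappa$ in the
  along-channel position is at most $\frac12+\frac14\gamma T$, and at
  most $[(a/3)^{3/2}+o(1)]\gamma T$ for large~$\gamma T$, so that
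  non-Gaussian peaks cannot evade the limit (Section~\ref{Sfisher});
\item constructing reciprocating programmes which for large~$\cu$ attain
  either $R\sim0.4204\sqrt{\gamma T}$ or $R\sim0.2396\,s/\ell$, each
  within 6\% of~(\ref{Emain}), while the sample oscillates about a fixed
  station (Section~\ref{Srecip}).
\end{itemize}
It follows that in a long channel the best resolution has the order
\begin{equation}
  R\asymp\frac L\ell\;\propto\;\cu^{1/2}\,\frac Lb\,,
  \label{Elin}
\end{equation}
the square of the steady optimum~(\ref{Esr}).  The price is a longer
run, and~(\ref{Emain}) shows that this price is unavoidable.

Programmed fields have long been used in FFF \cite[e.g.]{Yang74,Moon02},
as have cyclical ones~\cite{Giddings86}, and Giddings~\cite{Giddings79}
discussed the extreme limits of its speed and resolution.  The scaling
$R^2\propto\gamma T$ for the best steady operation is implicit in the
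classical plate-height theory and in~\cite{Suslov99}.  We know of no
earlier bound that holds over all programmes.  The closest general
results are the fluctuation-response inequalities of Dechant \& Sasa and
others \cite{Dechant20,Chun26,Vu26}, but the bound of that type grows
without limit with the cross-flow (Section~\ref{Slimit}).  We eliminate
the cross-flow by a weighted form of the gradient identity of Bakry \&
\'Emery~\cite{Bakry85}.  The idea of cancelling the net drift so as to
reuse a short channel is old.  It underlies parametric
pumping~\cite{Wilhelm66}, oscillatory cross-flow electrophoresis
\cite{Chandhok91,Molloy98} and flow counterbalanced
electrophoresis~\cite{Culbertson94}.  Our contribution there is a
particular cycle, using only the two flows of FFF, and the proof that it
is nearly optimal.

Further research could close the remaining 6\% gap, or decide
whether~(\ref{Esr}) can be beaten at fixed length when the channel flow
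may not reverse.  We settle neither question.

\section{Governing equations for programmed FFF}
\label{Seqns}

The plates lie at $y=0$ and $y=b$, and the fluid velocity is
$u(y,t){\bf i}-v(t){\bf j}$.  As in~\cite{Suslov99}, the molecules are
dilute, neutrally buoyant and unable to cross the plates, so their
concentration satisfies
\begin{equation}
  c_t+uc_x-vc_y=\kappa(c_{xx}+c_{yy})\,,\qquad
  vc+\kappa c_y=0\quad\mbox{on both plates}.
  \label{Eade}
\end{equation}
A programme is any pair $(u,v)$, piecewise smooth in~$t$ and with $u$
smooth in~$y$, such that
\begin{equation}
  |u_y|\le\gamma\,.
\end{equation}
The size and sign of~$v$ are unrestricted.  The profile~$u$ need not be
parabolic, so our upper bounds include the effects of fluid inertia.
All species experience the same programme and start from the same
distribution, of unit mass and finite variance.  Any initial relaxation
period thus counts as part of the run.  We take the channel to be
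infinitely long, and account for its ends in Section~\ref{Srecip}.
Table~\ref{Tparam} lists the values used for illustration.

\begin{table}[tbp]
  \centering
  \caption{Physical parameters used in~\cite{Suslov99}, and (in the
  second part) the scales of the present analysis.}
  \begin{tabular}{|lc|c|}
    \hline
    Parameter & & Value\\ \hline\hline
    Channel height & $b$ & $0.05$\,cm\\ \hline
    Channel length & $L$ & $50$\,cm\\ \hline
    Mean speed & $\um$ & $0.1$\,cm/s\\ \hline
    Molecular diffusivity & $\kappa$ & $2\times10^{-7}$\,cm$^2$/s\\
    \hline\hline
    Wall shear rate & $\gamma$ & $12$\,s$^{-1}$\\ \hline
    Shear-diffusion length & $\ell$ & $1.3\times10^{-4}$\,cm\\ \hline
    Scaled height & $\beta$ & $387$\\ \hline
  \end{tabular}
  \label{Tparam}
\end{table}

Since the cross-flow varies, it cannot set the scales.  Instead measure
both $x$ and~$y$ in units of the length~$\ell$ of a reference species,
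and time in units of~$1/\gamma$.  Then $|u_y|\le1$ and the upper plate
is at
\[
  y=\beta=b/\ell\,,
\]
where $\beta=\sqrt{6\cu}$ for Poiseuille flow.  The reference species
has $\kappa=1$; we display $\kappa$ only where we differentiate with
respect to it.

Equation~(\ref{Eade}) describes the distribution of a molecule that
moves according to
\begin{equation}
  dX=u(Y,t)\,dt+\sqrt{2\kappa}\,dB^1\,,\qquad
  dY=-v(t)\,dt+\sqrt{2\kappa}\,dB^2\,,
\end{equation}
with $Y$ reflected at the plates and with independent Brownian motions
$B^1$ and~$B^2$.  Angle brackets denote expectation, with functions
evaluated at the position of the molecule.  If $f(y,t)$ has $f_y=0$ on
both plates, then It\^o's formula has no boundary terms:
\begin{equation}
  df(Y_t,t)=\cl f\,dt+\sqrt{2\kappa}\,f_y\,dB^2\,,\qquad
  \cl=\partial_t+\kappa\partial_y^2-v\partial_y\,.
  \label{Eito}
\end{equation}
The functions to which we apply~(\ref{Eito}) are built from solutions of
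parabolic problems in~$y$ with bounded coefficients and sources.  Such
solutions lie in $W^{2,1}_p$ for every finite~$p$ and have bounded,
continuous $y$-derivatives \cite[Ch.~IV]{LSU68}, which justifies its
use.

\section{One auxiliary field determines the resolution}
\label{Sexact}

An advection-diffusion model with instantaneous coefficients fails when
the programme changes quickly.  We use instead an exact, backward in
time, version of the method of moments \cite{Aris56,Alexandre21}.  Let
$\psi(y,t)$ be the mean distance that a molecule at height~$y$ has yet
to travel:
\begin{equation}
  \cl\psi=-u\,,\qquad \psi_y=0\mbox{ on the plates},\qquad
  \psi(y,T)=0\,.
\end{equation}
Because $v$ is independent of~$y$, the gradient $w=\psi_y$ satisfies
\begin{equation}
  \cl w=-u_y\,,\qquad w=0\mbox{ on the plates},\qquad w(y,T)=0\,.
  \label{Ew}
\end{equation}
By~(\ref{Eito}),
\begin{equation}
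  X_t+\psi(Y_t,t)=X_0+\psi(Y_0,0)+M_t\,,\qquad
  M_t=\sqrt2\int_0^t(dB^1+w\,dB^2)\,.
  \label{Emart}
\end{equation}
Setting $t=T$ gives the variance
\begin{equation}
  s^2=\Var\big[X_0+\psi(Y_0,0)\big]+2(T+W)\,,\qquad
  W=\int_0^T\av{w^2}dt\,.
  \label{Evar}
\end{equation}

For the sensitivity, evaluate the same function~$\psi$ along the path of
a molecule with a different diffusivity~$\kappa'$.  The drift of
$X+\psi$ is then $(\kappa'-\kappa)w_y$, so
\[
  m(\kappa')-m(\kappa)=(\kappa'-\kappa)\int_0^T\av{w_y}_{\kappa'}dt\,.
\]
The reflected path depends continuously on~$\kappa'$, and $w_y$ is
bounded and continuous.  Letting $\kappa'\to\kappa=1$ therefore gives
\begin{equation}
  S=\int_0^T\av{w_y}dt\,.
  \label{Esens}
\end{equation}

As a check, consider steady Poiseuille flow and steady cross-flow,
\[
  u=u_0(y)=y(1-y/\beta)\,,\qquad v=1/\alpha\,,
\]
where $\alpha=\sqrt{\kappa\gamma}/v_0$ is the scaled thickness of the
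layer.  The equilibrium distribution~$\pi$ across the channel has
density proportional to $e^{-y/\alpha}$.  The steady solution of the
equation and boundary conditions in~(\ref{Ew}) is
\begin{equation}
  w_*=\alpha u_0(y)-\frac{2\alpha^2y}{\beta}
  +2\alpha^2\,\frac{e^{y/\alpha}-1}{e^{\beta/\alpha}-1}\,.
  \label{Ewstar}
\end{equation}
Write $\pi(f)$ for the equilibrium average of~$f$, and $\cv=\beta/\alpha$.
Apart from exponentially small terms,
$\pi(w_*^2)=\alpha^4(2-20/\cv+56/\cv^2)$, which is the shear dispersion
coefficient of~\cite{Suslov99} at infinite Prandtl number.  For
large~$\beta$ we have
\begin{equation}
  \pi(w_*')=\alpha+\Ord{\beta^{-1}},\qquad
  \pi(w_*^2)=2\alpha^4+\Ord{\beta^{-1}}.
  \label{Esteady}
\end{equation}
A long steady run thus has $S\approx m\approx\alpha T$ and
$s^2\approx(2+4\alpha^4)T$.  Putting $m=L/\ell$ and maximising
over~$\alpha$ gives $\alpha^4=1/6$ and recovers~(\ref{Esr}).

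\section{Shear limits the speed of separation}
\label{Slimit}

We must bound the sensitivity~(\ref{Esens}) by the
variance~(\ref{Evar}).  The direct route is to integrate by parts in~$y$
and apply the Cauchy--Schwarz inequality.  If $P(y,t)$ is the density
of~$Y_t$, this gives
$R^2\le\frac12\int_0^T\av{(\partial_y\log P)^2}dt$, a
fluctuation-response inequality of the kind in
\cite{Dechant20,Chun26,Vu26}.  Its right-hand side is about $v^2T/2$ in
steady operation, and so it places no limit on programmes with strong
pulses of cross-flow.

Instead, let $G$ be any odd, continuously differentiable function with
$G'>0$, and let $H(w)=\int_0^wG\ge0$.  Since $w$ vanishes on the plates,
so does $\partial_yH(w)=G(w)w_y$, and (\ref{Eito}) applies to~$H(w)$.
By~(\ref{Ew}),
\[
  \frac{d}{dt}\av{H(w)}=\av{G'(w)w_y^2}-\av{u_yG(w)}.
\]
The cross-flow does not appear.  Now $H(w)$ is zero at $t=T$ and
non-negative at $t=0$, and $|u_y|\le1$, so
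\begin{equation}
  \int_0^T\av{G'(w)w_y^2}dt\le\int_0^T\av{|G(w)|}dt\,.
  \label{Eenergy}
\end{equation}
Combining this with $2|w_y|\le G'w_y^2+1/G'$ gives
\begin{equation}
  2|S|\le\int_0^T\av{|G(w)|+\frac1{G'(w)}}dt\,.
  \label{EG}
\end{equation}

The variance controls only the second moment of~$w$, so we choose $G$ to
make the integrand exactly quadratic.  This requirement is a Riccati
equation for the inverse of~$G$.  Define
\[
  g(\zeta)=-\frac{\Ai'(\zeta-a)}{\Ai(\zeta-a)}\,,\qquad\zeta\ge0\,.
\]
The denominator is positive because the first zero of~$\Ai$,
near~$-2.338$, lies below~$-a$.  We have $g(0)=0$.  Airy's equation
gives both $g'=g^2-\zeta+a$ and
$\Ai'(z)^2-z\Ai(z)^2=\int_z^\infty\Ai^2$, whence
\[
  g'=g^2-\zeta+a=\frac{1}{\Ai(\zeta-a)^2}\int_{\zeta-a}^\infty\Ai(z)^2\,dz>0\,.
\]
Thus $g$ increases, and it is unbounded since $g^2>\zeta-a$.  Its
inverse~$\Gamma$, extended as an odd function, is continuously
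differentiable and satisfies $|\Gamma(w)|+1/\Gamma'(w)=a+w^2$ for all
real~$w$.  Hence for each $\theta>0$ the function
$G_\theta(w)=\theta^{-1}\Gamma(\theta^2w)$ satisfies
\begin{equation}
  |G_\theta(w)|+\frac1{G_\theta'(w)}=\frac a\theta+\theta^3w^2\,.
  \label{Eairy}
\end{equation}
With this choice (\ref{EG}) reads $2|S|\le aT/\theta+\theta^3W$.
Minimising over~$\theta$, at $\theta^4=aT/(3W)$, we obtain
\begin{equation}
  |S|\le2\Big(\frac{aT}{3}\Big)^{3/4}W^{1/4}\,.
  \label{Ekey}
\end{equation}

Both bounds in~(\ref{Emain}) follow from~(\ref{Ekey}) and
$s^2\ge2(T+W)$.  First, since $2\sqrt{TW}\le T+W$,
\begin{equation}
  R^2\le KT\,\frac{2\sqrt{TW}}{T+W}\le KT\,,\qquad
  K=\Big(\frac a3\Big)^{3/2}=0.19790\ldots\,.
  \label{EK}
\end{equation}
Second, the arithmetic-geometric mean inequality gives
$(T/3)^{3/4}W^{1/4}\le(T+W)/4$, so $|S|\le\frac14a^{3/4}s^2$.  Restoring
dimensions completes the proof of~(\ref{Emain}).

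For the parameters of Table~\ref{Tparam}, the optimum of~\cite{Suslov99}
has $R\approx304$ and takes $14.2$~hours, which its authors judged
likely to be impractical.  The bound~(\ref{EK}) shows that programming
cannot cure this.  At the same shear rate no programme exceeds $R=349$
in that time, and none reaches $R=304$ in less than $10.8$~hours.

\section{The limit holds for peaks of any shape}
\label{Sfisher}

A programme might produce a skewed or split peak whose shape says more
about~$\kappa$ than its mean does.  To cover this possibility we bound
the Fisher information
\begin{equation}
  I=\sup_\phi
  \frac{\big(\kappa\,\partial_\kappa\av{\phi(X_T)}\big)^2}{\Var\phi(X_T)}\,,
\end{equation}
where the supremum is over bounded measurable~$\phi$ of non-zero
variance.  The same ratio for $\phi(x)=x$ is~$R^2$.

Write $X_T=A_T+\sqrt{2\kappa T}\,\xi$, where
$A_t=X_0+\int_0^tu\,dt'$ and $\xi$ is an independent standard normal
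variable.  Let $h(x)$ be the average of
$\phi(x+\sqrt{2\kappa T}\,\xi)$ over~$\xi$.  Then $h$ is smooth with
bounded derivatives, and $\partial_\kappa h=Th''$.  Let $\Phi(x,y,t)$ be
the expected value of~$h(A_T)$ given $A_t=x$ and $Y_t=y$, so that
\[
  (\cl+u\partial_x)\Phi=0\,,\qquad\Phi_y=0\mbox{ on the plates},\qquad
  \Phi(x,y,T)=h(x)\,.
\]
All $x$-derivatives of~$\Phi$ are bounded and solve the same equation.
Treating the terms in $u\partial_x$ as bounded sources therefore gives
the regularity in~$y$ described in Section~\ref{Seqns}.  Put $p=\Phi_x$
and $q=\Phi_y$, and evaluate them along $(A_t,Y_t)$.  Then $p$ is a
martingale with final value $p_T=h'(A_T)$, while
\begin{equation}
  (\cl+u\partial_x)q=-u_yp\,,\qquad
  q=0\mbox{ on the plates and at }t=T\,.
  \label{Eq}
\end{equation}

The argument leading to~(\ref{Esens}), together with the dependence of
$h$ on~$\kappa$, gives
\[
  \partial_\kappa\av{\phi(X_T)}=S_1+S_2\,,\qquad
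  S_1=T\av{h''(A_T)},\quad S_2=\int_0^T\av{q_y}dt\,.
\]
Projecting on the orthogonal polynomials $\xi$ and $\xi^2-1$ shows that
the variance of $\phi(X_T)$ given~$A_T$ is at least
$2Th'^2+2T^2h''^2$.  It\^o's formula shows that
$\Var h(A_T)\ge2\int_0^T\av{q^2}dt$.  Hence
$\Var\phi(X_T)\ge V_1+V_2$, where
\begin{equation}
  V_1=2T^2\av{h''(A_T)^2},\qquad
  V_2=2T\av{p_T^2}+2\int_0^T\av{q^2}dt\,.
\end{equation}
Clearly $S_1^2\le V_1/2$.  For~$S_2$, apply It\^o's formula to $q^2/2$
as in~(\ref{Eenergy}), and use~(\ref{Eq}) and
$\av{p^2}\le\av{p_T^2}$:
\[
  S_2^2\le T\int_0^T\av{q_y^2}dt\le T\int_0^T\av{|pq|}dt
  \le\frac T4V_2\,.
\]
By the Cauchy--Schwarz inequality,
$(S_1+S_2)^2\le(\frac12+\frac T4)(V_1+V_2)$.  In dimensional form,
\begin{equation}
  I\le\frac12+\frac{\gamma T}{4}\,.
  \label{Efish}
\end{equation}
The term~$\frac12$ is the information in the width of a purely diffusing
Gaussian.  For long runs the factor~$\frac14$ may be replaced by the
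constant of~(\ref{EK}): Appendix~\ref{Sblock} proves that
\begin{equation}
  I\le\frac12+(K+\varepsilon)\Big(1+\frac\varepsilon2\Big)\gamma T\,,
  \qquad\varepsilon=(\gamma T)^{-1/6}.
  \label{EfishK}
\end{equation}

These bounds also apply to species whose diffusivities are not close.
Let $F(\kappa)$ be the fraction of a species that lies in a given set of
$x$~values at time~$T$, such as the fraction that has eluted past a
given station.  Taking $\phi$ to be the indicator of the set gives
$|\kappa\,\partial_\kappa\arcsin\sqrt F|\le\frac12\sqrt I$.  The
right-hand side of~(\ref{Efish}) is independent of~$\kappa$, so we may
integrate.  To collect at least $1-\delta$ of one species with at most
$\delta<\frac12$ of another thus requires
\begin{equation}
  \gamma T\ge\frac{16\arcsin^2(1-2\delta)}{\log^2(\kappa_1/\kappa_2)}-2\,.
\end{equation}
With $\gamma$ from Table~\ref{Tparam}, splitting two species whose
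diffusivities differ by 1\%, with $\delta=0.05$, takes at least
$4.6$~hours under any programme.

\section{Species separate best in a reciprocating flow}
\label{Srecip}

Steady operation separates at nearly the greatest possible rate, but it
must stop when the sample reaches the outlet.  Simply reversing the
channel flow would undo the separation.  We therefore carry the sample
back along the centre-plane of the channel.  There the fluid is fastest
and the shear vanishes, so the return is quick and nearly the same for
all species.

Take $u=\chi(t)u_0(y)$ with $\chi\in\{-1,0,1\}$.  This neglects the
distortion of the parabolic profile by the cross-flow, as does the
optimisation in~\cite{Suslov99}, and also its viscous adjustment time.
Both effects vanish at infinite Prandtl number.  Fix $\alpha>0$, release
the sample at $x=0$ with any distribution across the channel, and repeat
the following cycle $n$~times.
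\begin{enumerate}
\item \emph{Settle}: $\chi=0$ and $v=1/\alpha$ for a time~$4\alpha\beta$.
\item \emph{Advance}: $\chi=1$ and $v=1/\alpha$ for a time~$\beta^{3/2}$.
\item \emph{Lift}: $\chi=0$ and $v=-1/\alpha$ for a time~$\alpha\beta/2$.
\item \emph{Return}: $\chi=-1$ and $v=0$ until the mean position of the
  reference species is again zero.  This takes a time
  $\Ord{\beta^{1/2}}$.
\end{enumerate}
These durations are fixed in advance and are common to all species.
Neither flow is ever stronger than in steady operation.

Appendix~\ref{Serr} proves that, for large~$\beta$ and uniformly in
$n\ge1$, the duration is $T=n\beta^{3/2}[1+\Ord{\beta^{-1/2}}]$ and
\begin{equation}
  S=\alpha T\big[1+\Ord{\beta^{-1/4}}\big]\,,\qquad
  s^2=(2+4\alpha^4)T\big[1+\Ord{\beta^{-1/4}}\big]\,.
  \label{Erecip}
\end{equation}
These are the steady rates, although the sample has no net drift.
Throughout the run the mean position lies in $[0,C\beta^{3/2}]$, the
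standard deviation is at most $s[1+\Ord{\beta^{-1/4}}]$, and
\begin{equation}
  \Pr\Big\{\max_{t\le T}|X_t|>ks+C\beta^2\Big\}\le\frac1{k^2}
  \qquad\mbox{for all }k>0\,.
  \label{Econf}
\end{equation}
Here $C$ and the implied constants depend only on~$\alpha$.

From~(\ref{Erecip}), as $\beta\to\infty$,
\[
  \frac{R^2}{T}\to\frac{\alpha^2}{2+4\alpha^4}\,,\qquad
  \frac Rs\to\frac{\alpha}{2+4\alpha^4}\,.
\]
The first is greatest at $\alpha^4=1/2$ and the second at
$\alpha^4=1/6$.  In dimensional form the two optima are
\begin{align}
  v_0&=2^{1/4}\sqrt{\kappa\gamma}\,:&
  R&\sim2^{-5/4}\sqrt{\gamma T}\approx0.4204\sqrt{\gamma T}\,,
  \label{EoptT}\\
  v_0&=6^{1/4}\sqrt{\kappa\gamma}\,:&
  R&\sim\frac38\,6^{-1/4}\,\frac s\ell\approx0.2396\,\frac s\ell\,.
  \label{Eopts}
\end{align}
In each case the bound~(\ref{Emain}) is larger by the factor
$1.058$.  So the best resolution over all programmes is determined to
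within 6\%, whether the run time or the peak width is prescribed.  The
cross-flow in~(\ref{Eopts}) is the same as that in~(\ref{Esr}).

Now consider a channel of finite length~$L$, with the sample released at
its middle.  Fix $k>1$, and take as many cycles as (\ref{Econf}) allows
for at most a fraction~$k^{-2}$ of the molecules ever to reach an end.
When $\beta$ is large and $L/\ell\gg\beta^2$, this gives $s\sim L/(2k)$,
and so by~(\ref{Eopts})
\begin{equation}
  R\sim\frac{3}{16k}\,6^{-1/4}\,\frac L\ell\,.
  \label{Elow}
\end{equation}
Conversely, longitudinal diffusion alone bounds the density of~$X_T$ by
$(4\pi\kappa T)^{-1/2}$.  Any programme that keeps at least half of the
sample within a length~$L$ therefore has $\kappa T\le L^2/\pi$, and then
(\ref{EK}) gives
\begin{equation}
  R\le\sqrt{\frac K\pi}\,\frac L\ell<0.26\,\frac L\ell\,.
  \label{Eup}
\end{equation}
Together, (\ref{Elow}) and~(\ref{Eup}) establish~(\ref{Elin}).  The gain
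over the steady optimum~(\ref{Esr}) is a factor of order
$\sqrt{L/\ell}$.

For Table~\ref{Tparam} and the cross-flow in~(\ref{Eopts}), the four
phases last about $80$, $640$, $10$ and $4$~seconds, and each stroke
covers about $0.6$\,cm.  To leading order the resolution $R\approx300$,
for which steady operation needs $50$\,cm, is reached with
$s\approx0.16$\,cm.  The bulk of the sample then stays within about
$2$\,cm of channel.  These figures are only indicative, since
$\beta^{-1/4}\approx0.23$ and we have not evaluated the constants in the
errors.  Using the whole $50$\,cm, with $s\approx5$\,cm, would raise $R$
about thirtyfold, but by~(\ref{EK}) no programme can do so in less than
a year.  The practical use of reciprocation is thus to shorten the
channel.  A much shorter run requires a higher shear rate.

\appendix

\section{The Airy constant also bounds the information}
\label{Sblock}

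We prove~(\ref{EfishK}) in the notation of Section~\ref{Sfisher}.  The
source in~(\ref{Eq}) now has the random amplitude~$p$.  As $p$ is a
martingale it changes little over most of a long run, so we freeze it on
blocks of time and adapt $G$ to each block.

For $r>0$, let $G(q)=G_\theta(q/r)$ with $\theta^3=2r$.  By
(\ref{Eairy}) and the arithmetic-geometric mean inequality applied to
$K/2$, $K/2$ and~$2r^2$,
\[
  r|G|+\frac1{G'}=a\Big(\frac{r^2}{2}\Big)^{1/3}+2q^2
  \le K+2r^2+2q^2\,.
\]
Given $N>0$, define the odd function~$G^r$ by $(G^r)'=\min(G',N)$, and
set $G^0(q)=Nq$.  Then for all $r\ge0$,
\begin{equation}
  |G^r(q)|\le N|q|\,,\qquad
  r|G^r|+\frac1{(G^r)'}\le K+\frac1N+2r^2+2q^2\,.
  \label{Ecap}
\end{equation}

Divide $[0,T]$ at the points of a grid of spacing~$\tau$, calling the
division points $0=t_0<t_1<\dots<t_J=T$.  Averaging over translations of
the grid, and using $q=0$ at $t=T$, shows that some translation has
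\[
  \sum_{j\ge1}\av{q^2}_{t_j}\le\frac1\tau\int_0^T\av{q^2}dt
  \le\frac{V_2}{2\tau}\,.
\]
Let $\hat p$ equal $p_{t_j}$ on the block $[t_j,t_{j+1})$.  Martingale
increments are orthogonal, so
\[
  \int_0^T\av{(p-\hat p)^2}dt\le\tau\av{p_T^2},\qquad
  \av{\hat p^2}\le\av{p_T^2}.
\]

On each block, condition on the path up to~$t_j$ and repeat the
derivation of~(\ref{EG}) with $G=G^{|\hat p|}$.  The end of the block
contributes $\av{H(q)}\le\frac N2\av{q^2}_{t_{j+1}}$, and the source
contributes at most
$|p||G|\le|\hat p||G|+N|p-\hat p||q|$.  Summing over the blocks and
using~(\ref{Ecap}),
\begin{align*}
  2|S_2|&\le\Big(K+\frac1N\Big)T+V_2+\frac{NV_2}{4\tau}
  +N\Big(\tau\av{p_T^2}\int_0^T\av{q^2}dt\Big)^{1/2}\\
  &\le\Big(K+\frac1N\Big)T
  +\Big(1+\frac{N}{4\tau}+\frac N4\sqrt{\frac\tau T}\Big)V_2\,.
\end{align*}
Choose $\tau=T^{1/3}$ and $N=T^{1/6}=1/\varepsilon$ to obtain
$2|S_2|\le(K+\varepsilon)T+(1+\varepsilon/2)V_2$.  This holds for every
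multiple~$\lambda\phi$ of~$\phi$, for which $S_2$ scales as~$\lambda$
and $V_2$ as~$\lambda^2$.  Optimising over~$\lambda$ gives
$S_2^2\le(K+\varepsilon)(1+\varepsilon/2)TV_2$.  Combining this with
$S_1^2\le V_1/2$ as before proves~(\ref{EfishK}).

\section{Errors are uniform in the number of cycles}
\label{Serr}

Here we prove the statements about the reciprocating programme.
Throughout, $\beta$ is large and $C$ denotes constants that depend only
on~$\alpha$.  From~(\ref{Ewstar}), and the convexity of its last term,
\[
  |w_*|\le Cy\,,\qquad|w_*'|\le C\,,\qquad
  |w_*-\alpha y|\le C(y+y^2)/\beta\,.
\]
Integration by parts gives $\pi(w_*')=\pi(w_*)/\alpha$.  These facts
imply~(\ref{Esteady}).

\paragraph{Settling erases the past.}
While $v=1/\alpha$, the function $\exp[y/(2\alpha)+t/(4\alpha^2)]$ is
annihilated by~$\cl$ and increases with~$y$.  Along the path it is
therefore a supermartingale until $Y$ hits zero.  So from any starting
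height, the probability of avoiding the lower plate for a
time~$4\alpha\beta$ is at most
\[
  \rho=e^{-\beta/(2\alpha)}.
\]
Paths driven by the same noise stay ordered, so all of them have merged
once the path started at $y=\beta$ hits zero.  Hence throughout each
advance the distribution of~$Y$ is within~$\rho$ of~$\pi$ in total
variation.  During an advance, then, $\av{Y^4}\le C$,
$\av{u_0}=\alpha+\Ord{\beta^{-1}}$, and (\ref{Esteady}) holds with
$\av{\cdot}$ in place of~$\pi$.

\paragraph{The return is nearly rigid.}
Let $\bar y(t)$ rise at speed~$1/\alpha$ from $0$ to~$\beta/2$ during
the lift and then stay constant, and let $Z=Y-\bar y$.  Away from the
plates $dZ=\sqrt2\,dB^2$, and reflection can only decrease~$|Z|$.  Thus
\[
  \frac d{dt}\av{Z^2}\le2\,,\qquad\frac d{dt}\av{Z^4}\le12\av{Z^2},
\]
and so $\av{Z^2}\le C\beta$ and $\av{Z^4}\le C\beta^2$ for at least a
time~$\beta$ into the return.  In the return
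\[
  u_0=\frac\beta4-\frac{Z^2}\beta\,,\qquad u_0'=-\frac{2Z}{\beta}\,.
\]
The mean speed is therefore $\beta/4-\Ord1$.  The mean advance is at
most $C\beta^{3/2}$, so the return ends within a time $C\beta^{1/2}$.
This proves the claims about~$T$ and about the mean position.  It also
shows that over each return
\begin{equation}
  \Var\int u_0\,dt\le C\beta\,,\qquad\int\av{|u_0'|}dt\le C\,.
  \label{Eret}
\end{equation}

\paragraph{The variance.}
Let $\psi_*=\int_0^yw_*$, so that $|\psi_*|\le Cy^2$ and
$\psi_*''-\psi_*'/\alpha=U-u_0$ for a constant~$U$.
Applying~(\ref{Eito}) to~$\psi_*$ in each advance gives
\[
  X_T=nU\beta^{3/2}
  +\Big[\sqrt2\,B^1_T+\sqrt2\int_{\rm advances}w_*\,dB^2\Big]
  +\sum_{j=1}^nQ_j\,.
\]
Here $Q_j$ is the value of~$\psi_*$ at the start of the $j$th advance,
minus its value at the end of that advance, minus $\int u_0\,dt$ over
the $j$th return.  The martingale in square brackets has variance
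$(2+4\alpha^4)T[1+\Ord{\beta^{-1/2}}]$.

We have $|Q_j|\le C\beta^2$, and $\Var Q_j\le C\beta$ by~(\ref{Eret}).
Let $i<j$.  If all paths merge in one of the $j-i$ settling phases that
follow cycle~$i$, then $Q_j$ is determined by the noise after that
cycle.  This fails with probability at most~$\rho^{j-i}$, so
$|\Cov(Q_i,Q_j)|\le C\beta^4\rho^{j-i}$.  Consequently
\[
  \Var\sum_jQ_j\le Cn\beta\le CT\beta^{-1/2}.
\]
The triangle inequality for standard deviations gives the estimate
of~$s$ in~(\ref{Erecip}).  Stopping the same decomposition at an earlier
time, with the last~$Q_j$ truncated, gives the bound on the standard
deviation during the run.

\paragraph{The sensitivity.}
By~(\ref{Ew}), $w(y,t)$ is the expected integral of~$u_y$ from time~$t$
until the molecule first hits a plate or the run ends.  For a
suitable~$C$, every part of the run of length~$C\beta$ contains an
interval of length~$4\alpha\beta$ in which $v=1/\alpha$.  In each such
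interval the molecule hits a plate with probability at least~$1-\rho$.
Therefore
\begin{equation}
  |w|\le C\beta\,.
  \label{Ewmax}
\end{equation}

Let $\tilde w=w-w_*$ during the advances and $\tilde w=w$ otherwise.
Then $\tilde w$ vanishes on the plates and at $t=T$.  It satisfies
$\cl\tilde w=u_0'$ during the returns and $\cl\tilde w=0$ in all other
phases.  Within each phase,
\[
  \frac12\frac d{dt}\av{\tilde w^2}
  =\av{\tilde w_y^2}+\av{\tilde w\,\cl\tilde w}.
\]
By (\ref{Eret}) and~(\ref{Ewmax}), the last term contributes at most
$C\beta$ per cycle.  At each end of an advance $\av{\tilde w^2}$ jumps
by at most $\av{w_*^2+2|ww_*|}\le C\beta$.  Summing over all phases, and
discarding the value at $t=0$ which has the favourable sign,
\[
  \int_0^T\av{\tilde w_y^2}dt\le Cn\beta\le CT\beta^{-1/2}.
\]
Then by (\ref{Esens}) and the Cauchy--Schwarz inequality,
\[
  \Big|S-\int_{\rm advances}\av{w_*'}dt\Big|\le CT\beta^{-1/4}.
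\]
The integral here is $\alpha T[1+\Ord{\beta^{-1/2}}]$, which completes
the proof of~(\ref{Erecip}).

The estimates of $S$ and~$s$ use the durations of the advance and return
only through their orders of magnitude.  They therefore hold under the
same programme for every species within a factor of two of the reference
diffusivity, in the scales of that species.  So~(\ref{Erecip}) may be
integrated in~$\kappa$ to give the separation of two distinct species.

\paragraph{The sample remains confined.}
By~(\ref{Ewmax}), $\psi$ varies across the channel by at
most~$C\beta^2$.  Subtract from~(\ref{Emart}) its mean, and use $X_0=0$
and $0\le\av{X_t}\le C\beta^{3/2}$.  This gives
$|X_t-M_t|\le C\beta^2$ for all $t\le T$.  Since $\av{M_T^2}\le s^2$
by~(\ref{Evar}), Doob's maximal inequality proves~(\ref{Econf}).

\addcontentsline{toc}{section}{\refname}
\end{document}
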